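\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Hol}{\mathrm{Hol}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\curv}{\mathrm{curv}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\gen}[1]{\langle #1\rangle}

\title{Descent and Holonomy of Orientifold Backgrounds}
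\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A twisted-equivariant bundle gerbe and a module for it form the flux background of an orientifold sigma model. We extend the descent theorem for such backgrounds to actions with arbitrary fixed points, and we show that surface holonomy determines a background up to equivalence. For a connected brane of rank at most $n$, this requires worldsheets with up to $6\log_6(n/\log n)+O(1)$ boundary circles. Our upper and lower bounds for that number differ by $17$.
\end{abstract}

\section{Introduction}

The Wess-Zumino amplitudes of a two-dimensional sigma model with target $M$ are the holonomies of a bundle gerbe with connection \cite{Mur,GR}. Worldsheets with boundary call for a gerbe module over a brane $Q\subset M$ \cite{GR,CJM}, and unoriented worldsheets for a Jandl structure \cite{SSW}. Gaw\k{e}dzki, Suszek and Waldorf \cite{GSW} combined these structures for an \emph{orientifold group}, a finite group $\Gamma$ acting on $M$ together with a homomorphism $\epsilon:\Gamma\to\{\pm1\}$. We call a $(\Gamma,\epsilon)$-equivariant gerbe with an equivariant module a \emph{background}, and recall this notion in Section~\ref{sec:back}.

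There are two theorems in \cite{GSW}. The descent theorem \cite[Theorem 3.1]{GSW}, extended to modules in \cite[Proposition 5.4]{GSW}, assumes that $\Gamma_0:=\ker\epsilon$ acts freely. It identifies the classes of backgrounds over $M$ with those over $M/\Gamma_0$. The holonomy theorem \cite[Theorem 6.4]{GSW} assumes that $\Gamma=\Z_2$. It says that a background has a well-defined holonomy on unoriented surfaces with boundary. The present article strengthens both, with no assumption on the group or its action.

Descent along free actions of Lie groups was studied by Gomi \cite{Gom}, and Nikolaus and Schweigert proved descent along arbitrary Morita equivalences of Lie groupoids \cite{NS}. The projection to the quotient space of an action with fixed points is not a Morita equivalence, and the bijection of \cite{GSW} fails for it in both directions. In Section~\ref{sec:desc}, we find the bijection that holds for all actions. For any normal subgroup $N$ of $\Gamma$ contained in $\Gamma_0$, backgrounds over $M/N$ correspond to backgrounds over $M$ with a \emph{splitting} along the stabilizers. A splitting is a trivialization of the flat line bundle that Lupercio and Uribe attach to an orbifold gerbe \cite{LU}, compatible with products and with the module. The resulting obstructions are the counterparts of terms in the Leray spectral sequence used for Brauer groups of tame stacks, see \cite{Ach}.

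Section~\ref{sec:hol} concerns holonomy. Its definition for general $\Gamma$ presents no difficulty; closed surfaces were treated in \cite{LU2,NS}. The new statement is that \emph{two backgrounds with the same holonomy are equivalent}. For closed oriented surfaces, this is the principle behind differential characters \cite{CS}, and for ordinary vector bundles it is the reconstruction from Wilson loops \cite{Gil}. For oriented strings, Bunk and Waldorf recover a gerbe and its branes from bundles with fusion structures over loop and path spaces \cite{BW}. Here only the numerical amplitudes are given. They do not provide the individual Wilson loops, because the boundary of a worldsheet is always null-homologous in $M$.

This raises the question of how many boundary circles are needed, which we answer in Section~\ref{sec:count}. Let $m(n)$ be the largest odd $m\geq1$ with $m\,6^{(m+1)/2}\leq n$, and put $m(n):=0$ for $n<6$. We show that the number $b(n)$ of boundary circles needed for connected branes of rank at most $n$ satisfies
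\[
3m(n)\ \leq\ b(n)\ \leq\ 3m(n)+17,
\qquad\text{so that}\qquad
b(n)=6\log_6\frac{n}{\log n}+O(1).
\]
The upper bound does not involve $M$, $Q$ or $\Gamma$. The problem is a non-abelian relative of recovering a function on an abelian group, up to translation, from its autocorrelations. The known bounds for that problem are in terms of the ambient group or of the Fourier support \cite{AK,GM,Peb,CO,AB}, or concern sets without multiplicities \cite{ACKR}. We borrow three ideas from this literature: the extension of a ratio of Fourier coefficients to a character \cite{AK}, the use of Galois conjugation and sums of units \cite{GM}, and the extremal role of functions on $\Z_6$ with Fourier support $\{0,\pm1\}$ \cite{GM,CO,AB}.

\section{Orientifold Backgrounds}\label{sec:back}

The following conventions hold throughout.
\begin{itemize}
\item Vector bundles are hermitian and carry unitary connections. Isomorphisms preserve both. We write $V^{1}:=V$ and $V^{-1}:=\overline V\cong V^*$. The holonomy of a line bundle $R$ around the boundary of a surface is $\exp(\im\int\curv(R))$.
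\item $(\Gamma,\epsilon)$ is an orientifold group for $M$. The submanifold $Q\subset M$ is $\Gamma$-invariant and may be empty or disconnected.
\item $X:=E\Gamma\times_\Gamma M$, and $\Z_\epsilon$, $U(1)_\epsilon$ are the local systems on $X$ on which $\gamma$ acts through the sign $\epsilon(\gamma)$.
\end{itemize}

\subsection{Gerbes and Modules}

Let $\pi:Y\to M$ be the disjoint union of the sets of an open cover. The manifold
\[
Z:=\{(y,\gamma,y')\in Y\times\Gamma\times Y\;:\;\pi(y)=\gamma\pi(y')\}
\]
is a groupoid with product $(y,\gamma_1,y')(y',\gamma_2,y'')=(y,\gamma_1\gamma_2,y'')$. For $a=(y,\gamma,y')$ we put $\pi_1(a):=y$, $\pi_2(a):=y'$ and $\epsilon(a):=\epsilon(\gamma)$.

\begin{definition}\label{def:back}
A \emph{$(\Gamma,\epsilon)$-equivariant gerbe} $\cG$ consists of a cover $Y$, a 2-form $C$ on $Y$, a line bundle $A$ over $Z$ of curvature $\epsilon\,\pi_2^*C-\pi_1^*C$, and an associative isomorphism
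\[
\varphi:A_{a_1}\otimes A_{a_2}^{\epsilon(a_1)}\to A_{a_1a_2}
\]
of line bundles over the manifold of composable pairs. A \emph{module} $\cE$ over $Q$ is a vector bundle $E$ of positive rank over $Y|_Q$ with an isomorphism $\rho:A_a\otimes E_{y'}^{\epsilon(a)}\to E_y$ that is an action for $\varphi$. The pair $\cB=(\cG,\cE)$ is a \emph{background} over $(M,Q)$.
\end{definition}

This is the normalized and descended form of the structures in \cite[Sections 2.2 and 5]{GSW}, with the line bundles $A_\gamma$ collected into one. The underlying gerbe has the line bundle $A_1$, and the isomorphisms $\alpha_\gamma$ of \cite{GSW} are recovered from $\varphi_{1,\gamma}$ and $\varphi_{\gamma,1}$. The unit vectors of $A$ form a groupoid $\hat Z$ under $\varphi$. An element $\hat a$ over $a$ acts on $E$ by an isometry, linear or antilinear according to $\epsilon(a)$.

The \emph{twist} of $\cB$ by a line bundle $R$ over $Y$ is the background with the data
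\[
C+\curv(R),\qquad R_y^{-1}\otimes A_a\otimes R_{y'}^{\epsilon(a)},\qquad R^{-1}\otimes E.
\]
Two backgrounds are \emph{equivalent} if, over a common refinement of their covers, one is isomorphic to a twist of the other. This is \cite[Definition 5.3]{GSW}, with the line bundle of the 1-isomorphism restricted to the diagonal.

A \emph{twisted-equivariant line bundle} is a line bundle $R$ over $M$ with coherent isomorphisms $R_x^{\epsilon(\gamma)}\to R_{\gamma x}$. Twisting by it leaves $A$ and $\varphi$ unchanged, and every twist together with such an identification arises in this way. In particular, the self-equivalences of $\cG$ are given by the flat twisted-equivariant line bundles. These are classified by
\begin{equation}\label{eq:flat}
H^1(X,U(1)_\epsilon)=\Hom(H_1(X,\Z_\epsilon),U(1)).
\end{equation}

\subsection{Cohomological Classification}

A 2-form $B$ with $\gamma^*B=\epsilon(\gamma)B$ defines the gerbe $\mathcal I_B$ with $Y=M$, $C=B$ and trivial $A$ and $\varphi$. By \cite[Proposition 4.1]{GSW}, the equivalence classes of $(\Gamma,\epsilon)$-equivariant gerbes form the second equivariant hypercohomology group of the Deligne complex $\underline{U(1)}\to\Omega^1\to\Omega^2$, with the action twisted by $\epsilon$. We use two standard consequences.
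\begin{itemize}
\item[(C1)] The classes with curvature $\mathrm dC=0$ form the group
\[
H^2(X,U(1)_\epsilon)=\Hom(H_2(X,\Z_\epsilon),U(1)).
\]
This follows from the Poincar\'e lemma.
\item[(C2)] If $\Gamma$ acts freely on a surface $P$, every gerbe over $P$ is equivalent to some $\mathcal I_B$. Indeed, the sheaves of forms on $P/\Gamma$ are fine, so the only obstruction lies in $H^3(P/\Gamma,\Z_\epsilon)=0$.
\end{itemize}

\section{Descent Theory with Fixed Points}\label{sec:desc}

Fix a normal subgroup $N$ of $\Gamma$ contained in $\Gamma_0$, for instance $N=\Gamma_0$. Write $p:M\to M':=M/N$ for the projection, $Q':=Q/N$, and $(\Gamma',\epsilon')$ for the quotient orientifold group $\Gamma/N$. Functions and forms on an open set $O\subset M'$ are by definition the $N$-invariant ones on $p^{-1}(O)$, and likewise for $Q'$. Bundles and connections are glued from these, so Definition~\ref{def:back} makes sense over $(M',Q')$. For a free action it is the usual definition.

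If a finite group $K$ acts on a manifold $V$, then pullback identifies vector bundles over $V/K$ with the $K$-equivariant vector bundles over $V$ on whose fibres all stabilizers act trivially. To see this, average a local frame over the stabilizer of a point and orthonormalize it. This gives an invariant local frame, whose connection form is then invariant.

\subsection{Splittings}

Let $N_x$ be the stabilizer of $x$ in $N$, and $M^n$ the fixed locus of $n$.

\begin{definition}
A \emph{splitting} of a background assigns a unit vector $s(y,n)\in A_{(y,n,y)}$ to every $y\in Y$ and $n\in N_{\pi(y)}$, such that:
\begin{itemize}
\item[(S1)] $s(y,n_1)s(y,n_2)=s(y,n_1n_2)$;
\item[(S2)] $\hat a\,s(y',n)\,\hat a^{-1}=s(y,\gamma n\gamma^{-1})$ for every $\hat a\in\hat Z$ over $(y,\gamma,y')$;
\item[(S3)] $s(\cdot,n)$ is a smooth parallel section over $Y|_{M^n}$;
\item[(S4)] $s(y,n)$ acts as the identity on $E_y$ for $y\in Y|_Q$.
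\end{itemize}
\end{definition}

A twist does not change the line bundles $A_{(y,n,y)}$ over the fixed loci. Hence equivalences transport splittings, and we can speak of equivalence classes of split backgrounds. The pullback of a background over $M'$ has a canonical splitting, since $(y,n,y)$ projects to an identity arrow.

\begin{theorem}\label{th:desc}
For every action of $\Gamma$, pullback along $p$ is a bijection
\[
\left\{\begin{array}{c}\text{Equivalence classes of}\\ (\Gamma',\epsilon')\text{-equivariant}\\ \text{backgrounds over }(M',Q')\end{array}\right\}
\ \longrightarrow\
\left\{\begin{array}{c}\text{Equivalence classes of split}\\ (\Gamma,\epsilon)\text{-equivariant}\\ \text{backgrounds over }(M,Q)\end{array}\right\}.
\]
\end{theorem}

If $N$ acts freely, the units are the only splitting. For $N=\Gamma_0$ we then recover Theorem 3.1 and Proposition 5.4 of \cite{GSW}.

We prepare the proof with a local statement. Choose an invariant metric. A \emph{small ball} at $x$ is a normal coordinate ball $V$ around $x$ with $nV\cap V=\emptyset$ for $n\in N\setminus N_x$. The group $N_x$ acts linearly on $V$, and $V/N_x$ is an open subset of $M'$. If $\pi(y)=x$, the unit vectors in the lines $A_{(y,n,y)}$ form a central extension $\hat N_x$ of $N_x$ by $U(1)$.

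\begin{lemma}\label{lem:local}
Suppose that a small ball $V$ at $x$ is a member of the cover, and that $s_x:N_x\to\hat N_x$ is a homomorphic section. After a twist over $V$, the form $C|_V$ is $N_x$-invariant, and there are parallel unit sections $\sigma_n(v)\in A_{(nv,n,v)}$ over $V$, for $n\in N_x$, with
\[
\sigma_n(x)=s_x(n)\qquad\text{and}\qquad\sigma_{n_1}(n_2v)\,\sigma_{n_2}(v)=\sigma_{n_1n_2}(v).
\]
If $s_x$ comes from a splitting $s$, then $\sigma_n(v)=s(v,n)$ whenever $nv=v$.
\end{lemma}

\begin{proof}
The forms $n^*C-C$ on $V$ are curvatures, so their average is closed and hence exact. Twisting by a line bundle with this average as its curvature makes $C$ invariant. The line bundles $A_{(nv,n,v)}$ over $V$ are then flat, and $s_x(n)$ extends to a unique parallel section. Both remaining identities compare parallel sections that agree at $x$, over the connected sets $V$ and $V^n$.
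\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:desc}]
We first show surjectivity. Given a split background, refine its cover to $Y=\bigsqcup V_i$, with small balls $V_i$ at points $x_i$, and put $N_i:=N_{x_i}$. Apply Lemma~\ref{lem:local} to every $V_i$. The sets $V_i/N_i$ form a cover $Y'$ of $M'$, with groupoid $Z'$. The form $C$ descends to $Y'$. The sections $\sigma_n$ make $E$ an $N_i$-equivariant bundle over $V_i\cap Q$. By (S4) the stabilizers act trivially, so $E$ descends too.

Let $Z_{ij}$ be the set of arrows $(y,\gamma,y')$ with $y\in V_i$ and $y'\in V_j$. The group $N_i\times N_j$ acts on it by left and right composition, and the quotient is $Z'_{ij}$. Indeed, two arrows with the same image in $Z'$ can be moved to have the same end points, and then they differ by an element of $N_{\pi(y)}\subset N_i$. Left and right multiplication by the parallel sections $\sigma_n$ lifts this action to $A$. The stabilizer of $(y,\gamma,y')$ consists of the pairs $(n,\gamma^{-1}n\gamma)$ with $n\in N_{\pi(y)}$. Such a pair sends $\hat a$ to
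\[
s(y,n)\,\hat a\,s(y',\gamma^{-1}n\gamma)^{-1},
\]
which equals $\hat a$ by (S2). Thus $A$ descends to $Z'$.

In the same way, the composable pairs in $Z'_{ij}\times Z'_{jk}$ are the orbits of $N_i\times N_j\times N_k$ on the composable pairs in $Z_{ij}\times Z_{jk}$. By associativity, $\varphi$ and $\rho$ are equivariant for the actions just defined, so they descend. We obtain a background over $M'$. Its pullback, restricted to the cover $\{V_i\}$, is the background we started with, and the canonical splitting is $s$.

For injectivity, take two backgrounds over $M'$ and an equivalence of their pullbacks that respects the canonical splittings. We may realize it over a cover by small balls $V_i$, through a line bundle $R$. The line bundles of both pullbacks are canonically trivial over the arrows $(nv,n,v)$ inside $V_i$. The equivalence therefore gives isomorphisms $R_v\to R_{nv}$, and these form an action of $N_i$ because it respects products. It respects the splittings precisely when the stabilizers act trivially. Hence $R$ descends to $\bigsqcup V_i/N_i$. The isomorphisms between the bundles $A$ and between the bundles $E$ commute with multiplication by the canonical sections, so they descend as well.
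\end{proof}

When the brane covers the singular locus, no additional structure is needed.

\begin{corollary}
Suppose that $Q$ contains every $x$ with $N_x\neq1$. Then pullback is injective on equivalence classes of backgrounds. Its image consists of the backgrounds for which $\hat N_x$ acts on the fibre of $E$ by scalars, for all $x\in Q$.
\end{corollary}

\begin{proof}
Condition (S4) can be met exactly in this case, and it determines $s$. Then (S1) and (S2) are clear. Condition (S3) holds because $\rho$ preserves connections and the identity of $E$ is parallel.
\end{proof}

\subsection{Obstructions}

We now take $Q=\emptyset$. Let $\cN$ be the sheaf on $M'$ of $U(1)$-valued functions of pairs $(x,n)$, $n\in N_x$, that are multiplicative in $n$, locally constant in $x\in M^n$, and invariant under conjugation by $N$. Its stalk at $p(x)$ is $\Hom(N_x,U(1))$. An element $\gamma$ acts on $\cN$ by conjugation followed by the $\epsilon(\gamma)$-th power. This is an action of $\Gamma'$.

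\begin{proposition}\label{prop:obs}
An equivariant gerbe over $M$ is a pullback from $M'$ if and only if the classes
\[
o_1(x):=[\hat N_x]\in H^2(N_x,U(1))\quad(x\in M)\qquad\text{and}\qquad o_2\in H^1_{\Gamma'}(M',\cN)
\]
vanish, where $o_2$ is defined once all $o_1(x)$ vanish. In that case, the classes over $M'$ with this pullback form a torsor over the cokernel of the map
\[
H^1(X,U(1)_\epsilon)\to H^0(M',\cN)^{\Gamma'}
\]
given by the action of the stabilizers on flat line bundles. In particular, pullback of gerbes is bijective if $H^1(N_x,U(1))=H^2(N_x,U(1))=0$ for all $x$.
\end{proposition}

\begin{proof}
Consider the sheaf on $M'$ of local solutions to (S1), (S3), and (S2) for $\gamma\in N$. It has a germ at $p(x)$ only if $o_1(x)=0$. Conversely, if $o_1(x)=0$, restrict the sections $\sigma_n$ of Lemma~\ref{lem:local} to the fixed loci in $V$. Their multiplicativity gives (S1), and (S2) for $\gamma\in N_x$. Conjugation in $\hat Z$ extends them to a solution over $p(V)$.

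So if all $o_1(x)$ vanish, this sheaf is an $\cN$-torsor. Conjugation in $\hat Z$ makes it $\Gamma'$-equivariant, and we let $o_2$ be its class. The splittings are its invariant global sections. Two of them give equivalent split gerbes exactly when they are related by a self-equivalence, that is, by an element of \eqref{eq:flat}. Now apply Theorem~\ref{th:desc}.
\end{proof}

\begin{example}
Take $\Gamma=N$. If $M$ is a point and $N=\Z_2\times\Z_2$, the non-trivial class in $H^2(N,U(1))$ does not descend. If $N=\Z_k$ rotates $M=S^2$, then $\cN$ has the stalk $\Z_k$ at each pole, and $H^1(X,U(1))=\Z_k$ maps diagonally. Every equivariant gerbe then descends in exactly $k$ ways. Thus splittings cannot be omitted from Theorem~\ref{th:desc}.
\end{example}

\section{Holonomy as a Complete Invariant}\label{sec:hol}

\subsection{Definition of the Holonomy}

A \emph{field} consists of a compact oriented surface $P$, a free $\Gamma$-action on $P$ in which $\gamma$ multiplies the orientation by $\epsilon(\gamma)$, and a smooth equivariant map $\phi:(P,\partial P)\to(M,Q)$. Its \emph{worldsheet} is the possibly unorientable surface $\Sigma:=P/\Gamma$.

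By (C2), there is an equivalence of $\phi^*\cG$ with some $\mathcal I_B$. It turns $\phi^*\cE$ into a twisted-equivariant vector bundle $\tilde E$ over $\partial P$. For each boundary circle $\ell$ of $\Sigma$, choose a component $\hat\ell$ of $\partial P$ above it, with the boundary orientation. Its stabilizer lies in $\Gamma_0$, since an orientation-reversing diffeomorphism of a circle has fixed points. So $\tilde E|_{\hat\ell}$ descends to the oriented circle $\ell$, where it has a holonomy $\Hol_{\tilde E}(\ell)$.

\begin{definition}\label{def:hol}
The \emph{holonomy} of $\cB$ along $\phi$ is
\[
\Hol_\cB(\phi):=\exp\Big(\frac{\im}{|\Gamma|}\int_PB\Big)\prod_{\ell\subset\partial\Sigma}\tr\Hol_{\tilde E}(\ell).
\]
\end{definition}

For $\Gamma=\Z_2$ and $\epsilon=\mathrm{id}$, this is \cite[Definition 6.3]{GSW}, with several boundary circles allowed as in \cite[Remark 6.2]{GSW}. Indeed, our trivialization is equivariant, so the auxiliary line bundle in that definition is trivial.

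\begin{theorem}\label{th:hol}
Let $(\Gamma,\epsilon)$ be any orientifold group.
\begin{itemize}
\item[\rm(a)] $\Hol_\cB(\phi)$ is independent of all choices and depends only on the equivalence class of $\cB$.
\item[\rm(b)] Two backgrounds over $(M,Q)$ with the same holonomy along all fields are equivalent.
\end{itemize}
\end{theorem}

\begin{proof}[Proof of {\rm(a)}]
Replacing $\hat\ell$ by $\gamma\hat\ell$ replaces a holonomy matrix $U$ by a conjugate of $U$ if $\epsilon(\gamma)=1$, and by a conjugate of $\overline U{}^{-1}$ otherwise. The trace is unchanged.

Two trivializations of $\phi^*\cG$ differ by a twisted-equivariant line bundle $R$ over $P$, which changes $(B,\tilde E)$ into $(B+\curv(R),R^{-1}\otimes\tilde E)$. So we have to show that
\[
\exp\Big(\frac{\im}{|\Gamma|}\int_P\curv(R)\Big)=\prod_{\ell}\Hol_R(\ell).
\]
Remove an open disc from each component of $\Sigma$. The rest retracts onto a graph, so over it the circle bundle of unit vectors of $R$ modulo $\Gamma$ has a section. This is an invariant unit section of $R$. Its connection form $\theta$ satisfies $\gamma^*\theta=\epsilon(\gamma)\theta$, and Stokes' theorem gives the formula for the punctured surface. Over the discs, the covering $P\to\Sigma$ is trivial and the formula is the usual one. The contributions of the new circles cancel.

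Finally, an equivalence of backgrounds transports trivializations without changing $B$ or $\tilde E$.
\end{proof}

\subsection{Recovering the Background}

A \emph{twisted loop} in $Q$ is an element $\gamma\in\Gamma_0$ with a smooth map $c:\R\to Q$ such that $c(t+1)=\gamma c(t)$. It gives an oriented closed 1-manifold $\Gamma\times_\Z\R$ with a free $\Gamma$-action and an equivariant map to $Q$. It also gives a loop in $E\Gamma\times_{\Gamma_0}M$, and hence a class in
\[
\Lambda:=H_1(X,\Z_\epsilon).
\]

\begin{lemma}\label{lem:real}
Every class in $H_2(X,\Z_\epsilon)$ is represented by a field with closed worldsheet. Finitely many twisted loops whose classes sum to zero form the boundary of a field.
\end{lemma}

\begin{proof}
Represent the class by a singular 2-cycle, or write the sum of the loops as the boundary of a singular 2-chain. In either case we have a sum of triangles in $X$, each with an identification of its orientation system with the pullback of $\Z_\epsilon$. Glue the triangles along pairs of cancelling edges. In the second case, attach a collar for each loop to the edge that remains for it.

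The result is a compact surface $\Sigma$ with a map $f:\Sigma\to X$ and an identification of its orientation system with $f^*\Z_\epsilon$. Let $P$ be the pullback of the covering $E\Gamma\times M\to X$. It is oriented as required and maps equivariantly to $M$. This map is a section of the bundle $P\times_\Gamma M\to\Sigma$, so it can be smoothed by a homotopy fixed on the boundary.
\end{proof}

\begin{lemma}\label{lem:closed}
Two equivariant gerbes with the same holonomy on closed worldsheets are equivalent.
\end{lemma}

\begin{proof}
Holonomy is multiplicative in the gerbe, so consider a gerbe with trivial holonomy, and let $H$ be its curvature. The fields $\Gamma\times\partial D\to M$, for small 3-balls $D$ in $M$, give $\exp(\im\int_DH)=1$. Hence $H=0$. By (C1), the gerbe is a character of $H_2(X,\Z_\epsilon)$. For a field with closed connected worldsheet, holonomy $1$ means that the integral of $B$ over $\Sigma$ lies in $2\pi\Z$. The pullback class in $H^2(\Sigma,U(1)_\epsilon)\cong U(1)$ then vanishes. By Lemma~\ref{lem:real} the character is trivial.
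\end{proof}

It remains to compare two modules $\cE$ and $\cE'$ for one gerbe $\cG$. A \emph{route} is a finite sequence of smooth paths in $Y|_Q$, constant near their ends, with consecutive paths joined by elements of $\hat Z$. It is even or odd according to the product of the signs of these elements. Parallel transport and the actions $\rho,\rho'$ assign to a route a pair of isometries $(U,U')$ between fibres of $E$ and of $E'$. They are linear for even routes and antilinear for odd ones.

Choose a point $y_j\in Y|_Q$ over each component of $Q/\Gamma$. Translating the paths of an even closed route at $y_j$ by elements of $\Gamma$ until they join up, we obtain a twisted loop and so a class $h\in\Lambda$. Concatenation and reversal of routes show that the triples $(U,U',h)$ form a subgroup
\[
G_j\subset U(E_{y_j})\times U(E'_{y_j})\times\Lambda.
\]
On the disjoint union of the $G_j$ we have the functions $\chi:=\tr U$, $\chi':=\tr U'$ and $h$.

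The next lemma rests on Wigner's observation that a group of unitary and antiunitary operators is determined up to equivalence by its unitary part \cite{Wig}.

\begin{lemma}\label{lem:wig}
If $\chi'=(\psi\circ h)\,\chi$ for a character $\psi$ of $\Lambda$, then $(\cG,\cE)$ and $(\cG,\cE')$ are equivalent.
\end{lemma}

\begin{proof}
After twisting by the flat line bundle that corresponds to $\psi$ under \eqref{eq:flat}, we may assume that $\chi=\chi'$. The two unitary representations of $G_j$ are then isomorphic. So the determinant does not vanish identically on the space $W$ of their intertwiners $E_{y_j}\to E'_{y_j}$.

If there is an odd closed route at $y_j$, with isometries $(U,U')$, then $J\mapsto U'JU^{-1}$ is an antilinear involution of $W$. Its fixed space is a real form of $W$, so it also contains an invertible element. In either case, we find an invertible $J$ that intertwines all closed routes at $y_j$. Replacing $J$ by $J(J^*J)^{-1/2}$ makes it unitary.

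Any $y$ over the same component of $Q/\Gamma$ is reached by a route from $y_j$. Put $J_y:=U'JU^{-1}$ for such a route. This does not depend on the route. The family $J_y$ commutes with parallel transport and with $\hat Z$, so it is an isomorphism of modules.
\end{proof}

Put $S:=\{h(g):\chi(g)\neq0\}\subset\Lambda$. This set contains $0$ and satisfies $S=-S$. We call a function $u:S\to U(1)$ \emph{$b$-multiplicative} if
\[
u(s_1)\cdots u(s_t)=1\qquad\text{whenever }s_1+\dots+s_t=0\text{ and }t\leq b.
\]

\begin{lemma}\label{lem:u}
Let $b\geq2$. If $(\cG,\cE)$ and $(\cG,\cE')$ have the same holonomy on connected worldsheets with at most $b$ boundary circles, then $|\chi|=|\chi'|$, and $\chi'/\chi=u\circ h$ on the support of $\chi$ for a $b$-multiplicative function $u$.
\end{lemma}

\begin{proof}
Let $t\leq b$ and $h(g_1)+\dots+h(g_t)=0$. Choose routes for the $g_k$. By Lemma~\ref{lem:real}, their twisted loops bound a field $\phi$. Both holonomies along $\phi$ agree, since they are products over the components of the worldsheet.

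Compute them with the same trivialization of $\phi^*\cG$. Each route lifts to the pullback cover of $\partial P$ and runs once around a boundary circle of $\Sigma$. The trivialization multiplies both of its isometries by the same phase, namely the transport along the route in the trivializing line bundle. The two holonomies are therefore $w\prod\chi(g_k)$ and $w\prod\chi'(g_k)$ with the same $w\in U(1)$. Hence
\begin{equation}\label{eq:mom}
\chi(g_1)\cdots\chi(g_t)=\chi'(g_1)\cdots\chi'(g_t).
\end{equation}
For the pair $(g,g^{-1})$ this gives $|\chi(g)|=|\chi'(g)|$. For pairs $(g_1,g_2^{-1})$ with $h(g_1)=h(g_2)$, it shows that $\chi'/\chi$ factors through $h$. The general case of \eqref{eq:mom} is $b$-multiplicativity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:hol}\,{\rm(b)}]
By Lemma~\ref{lem:closed}, we may assume that the two gerbes coincide. The function $u$ of Lemma~\ref{lem:u} is $b$-multiplicative for all $b$. It therefore extends to a character of the group $\gen S$ generated by $S$. Since $U(1)$ is divisible, it extends further to $\Lambda$. Lemma~\ref{lem:wig} finishes the proof.
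\end{proof}

\begin{remark}
By \cite[Proposition 6.6]{GSW}, two Jandl modules have the same holonomy as soon as they are related by a 2-isomorphism that need not be equivariant. It is inferred there that holonomy cannot separate all classes of Jandl modules. Theorem~\ref{th:hol} shows that this inference does not hold: such modules are always equivalent. Holonomy does lose information if only one boundary circle is allowed, for a different reason that appears in Section~\ref{sec:lower}.
\end{remark}

\section{The Number of Boundary Circles}\label{sec:count}

Fix a finite group $\Gamma$ and a homomorphism $\epsilon$. Let $b(n_1,\dots,n_r)$ be the least $b$ with the following property. For every $\Gamma$-manifold $M$ and every $Q$ for which $Q/\Gamma$ has $r$ components, two backgrounds of rank at most $n_j$ over the $j$-th component are equivalent if their holonomies agree on all connected worldsheets with at most $b$ boundary circles. Recall that $m(n)$ is the largest odd $m\geq1$ with $m\,6^{(m+1)/2}\leq n$, or $0$ if there is none.

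\begin{theorem}\label{th:count}
For every $(\Gamma,\epsilon)$,
\[
3\sum_{j=1}^rm(n_j)\ \leq\ b(n_1,\dots,n_r)\ \leq\ 3\sum_{j=1}^rm(n_j)+13r+4.
\]
In particular, $b(n)=6\log_6(n/\log n)+O(1)$ as $n\to\infty$.
\end{theorem}

In view of Lemmas~\ref{lem:wig} and \ref{lem:u}, the upper bound amounts to extending a $b$-multiplicative function on $S$ to a character. We first give a criterion for this, and then verify it for the support of a character of degree $n$.

\subsection{Extension of Characters}

In this subsection, $S$ is any subset of an abelian group with $0\in S=-S$. Consider chains of subgroups $0=\Lambda_0\subset\dots\subset\Lambda_k=\gen S$ with numbers $\delta_i\in\{1,2,3\}$, such that every element of $\Lambda_i$ is congruent modulo $\Lambda_{i-1}$ to a sum of $\delta_i$ elements of $S\cap\Lambda_i$. The \emph{cost} $c(S)$ is the least value of $\delta_1+\dots+\delta_k$, or $\infty$ if there is no such chain.

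Taking images of chains shows that the cost does not increase under homomorphisms. Taking preimages shows that
\begin{equation}\label{eq:sub}
c(S)\leq c(S')+c(S\bmod\gen{S'})\qquad\text{for }0\in S'=-S'\subset S.
\end{equation}
In particular, $c(S_1\cup S_2)\leq c(S_1)+c(S_2)$.

\begin{lemma}\label{lem:ext}
If $c(S)$ is finite, every $(c(S)+4)$-multiplicative function $u$ on $S$ extends to a character.
\end{lemma}

\begin{proof}
We show by induction on the length $k$ of a chain that $b:=4+\sum\delta_i$ suffices. Note that $u(0)=1$ and $u(-s)=u(s)^{-1}$, which settles the case $k=0$.

For $k\geq1$ we have $b\geq2\delta_1+1$. Write $x\in\Lambda_1$ as a sum of $\delta_1$ elements of $S\cap\Lambda_1$, and let $\psi(x)$ be the product of their values under $u$. Relations of length $2\delta_1$ show that $\psi$ is well defined. Relations of length $2\delta_1+1$ show that $\psi(x+s)=\psi(x)u(s)$ for $s\in S\cap\Lambda_1$. So $\psi$ is a character of $\Lambda_1$. Extend it to the whole group and divide $u$ by it. Now $u=1$ on $S\cap\Lambda_1$.

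A relation modulo $\Lambda_1$ becomes a true relation after adding $\delta_1$ elements of $S\cap\Lambda_1$. Hence $u$ descends to a $(b-\delta_1)$-multiplicative function on $S\bmod\Lambda_1$, and the induction hypothesis applies.
\end{proof}

We call $S$ \emph{regular} if, for each $s\in S$, every element of $\gen s$ is a sum of three elements of $S\cap\gen s$. Unions and homomorphic images of regular sets are regular. A \emph{character sum of length $\ell\geq1$} is a sum of $\ell$ characters, with repetitions allowed.

\begin{lemma}\label{lem:reg}
The support $\{F\neq0\}$ of a character sum $F$ is regular.
\end{lemma}

\begin{proof}
The support contains $0$ and is symmetric. Let $F(s)\neq0$, and put $f(k):=F(ks)=\sum_iz_i^k$ with $z_i\in U(1)$. Since $f(0)$ and $f(1)$ are non-zero, it suffices to write each even integer $e$ as a sum of two integers at which $f\neq0$.

The group generated by the $z_i$ is $\gen\zeta\times W$, where $\zeta$ is a primitive $q$-th root of unity and $W$ is free abelian. Thus
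\[
f(k)=\sum_{w\in W}P_w(\zeta^k)\,w^k
\]
with integer polynomials $P_w$, almost all zero. Some $P_w(\zeta)$ is non-zero. By Galois conjugation, $P_w(\zeta^k)\neq0$ for all $k$ prime to $q$. By the Chinese remainder theorem, $e=\alpha+\beta$ with $\alpha$ and $\beta$ prime to $q$.

The functions $t\mapsto w^{qt}$ on $\Z$ are linearly independent, so they span an algebra isomorphic to the integral domain $\C[W]$. Both $f(\alpha+qt)$ and $f(\beta-qt)$ are non-zero elements of this algebra. Their product is therefore non-zero at some $t$.
\end{proof}

\begin{lemma}\label{lem:cost}
Let $S$ be regular.
\begin{itemize}
\item[\rm(a)] If $\gen S$ is finite, then $c(S)\leq3\log_6|\gen S|$.
\item[\rm(b)] If $S$ contains the support of a character sum $F$ of length $\ell$ on $\gen S$, then $c(S)\leq1+2\log_2\ell$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) If $s\in S$ has order $q\geq2$, then
\[
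c(S\cap\gen s)\leq\min(3,\lfloor q/2\rfloor)\leq3\log_6q.
\]
Apply \eqref{eq:sub} and induction on $|\gen S|$.

(b) We use induction on $\ell$. If all characters in $F$ coincide, then $S=\gen S$ and $c(S)\leq1$. Otherwise they take $k\geq2$ distinct values $z_1,\dots,z_k$ at some $s\in S$. Grouping them accordingly, we get $F=F_1+\dots+F_k$ with
\[
F(x+ts)=\sum_\nu z_\nu^t\,F_\nu(x)\qquad(t\in\Z).
\]
If $F_\nu(x)\neq0$, the right-hand side is non-zero for some $t$, so $x\in S+\gen s$. One of the $F_\nu$ has length at most $\ell/k$. Divided by one of its characters, it becomes a character sum on $\gen S/\gen s$ supported in the image of $S$. By induction,
\[
c(S\bmod\gen s)\leq1+2\log_2(\ell/k).
\]
By \eqref{eq:sub}, it remains to show that $c(S\cap\gen s)\leq2\log_2k$. For $k\geq3$ this follows from regularity, as $3<2\log_23$. For $k=2$, the function $F(ts)=F_1(0)z_1^t+F_2(0)z_2^t$ has positive coefficients, so it cannot vanish at two consecutive integers. One of the decompositions $ts=ts+0$ and $ts=(t-1)s+s$ then has both summands in $S$.
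\end{proof}

\subsection{The Upper Bound}

\begin{proposition}\label{prop:main}
Let $h:G\to\Lambda$ be a homomorphism from any group to an abelian group, and let $\chi$ be the character of a unitary representation of $G$ of dimension $n\geq1$. Then the cost $c$ of $S=\{h(g):\chi(g)\neq0\}$ is finite and satisfies
\[
c\cdot6^{(c-1)/6}\leq9n.
\]
\end{proposition}

\begin{proof}
We may assume that $h$ is onto. Sort the irreducible constituents of $\chi$ into classes under multiplication by characters of $\Lambda$. This gives
\[
\chi=\sum_i(F_i\circ h)\,\chi_i,\qquad n=\sum_id_i\ell_i.
\]
Here the $\chi_i$ are irreducible characters of degrees $d_i$ from distinct classes, and $F_i$ is a character sum of length $\ell_i$ on $\Lambda$. Let $T_i$ be the group of characters $\psi$ of $\Lambda$ with $(\psi\circ h)\chi_i=\chi_i$. Each such $\psi\circ h$ occurs in $\chi_i\overline{\chi_i}$, so $|T_i|\leq d_i^2$. The common kernel $\Delta_i\subset\Lambda$ of $T_i$ has index $|T_i|$.

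The first step, which is Clifford theory, is to show that
\begin{equation}\label{eq:supp}
S=\bigcup_iS_i,\qquad S_i:=\{x\in\Delta_i:F_i(x)\neq0\}.
\end{equation}
Let $\overline G$ be the closure of the image of $G$ in $\prod_iU(d_i)$, and let $K$ be the closure of the image of $\ker h$. The quotient $\overline G/K$ is compact abelian. Its characters pull back injectively to characters of $\Lambda$. All elements of $T_i$ arise in this way, since they occur in $\chi_i\overline{\chi_i}$. Consider the continuous function
\[
I_{ii'}(gK):=\int_K\chi_i(gk)\,\overline{\chi_{i'}(gk)}\,\mathrm dk
\]
on $\overline G/K$. By Schur orthogonality, its Fourier coefficient at $\psi$ is $1$ if $\chi_i=\psi\chi_{i'}$, and $0$ otherwise. So $I_{ii'}=0$ for $i\neq i'$, and $I_{ii}=\sum_{\psi\in T_i}\psi$. The latter is $|T_i|$ times the indicator function of $\Delta_i$.

The image of a fibre $h^{-1}(x)$ is dense in a coset of $K$, and on this fibre $\chi=\sum_iF_i(x)\chi_i$. The mean square of this sum over the coset is
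\[
\sum_{i\,:\,x\in\Delta_i}|T_i|\,|F_i(x)|^2.
\]
This proves \eqref{eq:supp}. By Lemma~\ref{lem:reg}, the sets $S_i$ and $S$ are regular.

Next we estimate $c$ in two ways. Multiplication by a character of $\Delta_i/\gen{S_i}$ fixes $F_i|_{\Delta_i}$. These characters therefore act freely on the set of constituents of $F_i|_{\Delta_i}$ and preserve multiplicities. It follows that $e_i:=[\Delta_i:\gen{S_i}]$ is finite, and that $F_i|_{\gen{S_i}}$ is $e_i$ times a character sum of length $\ell_i/e_i$. Lemma~\ref{lem:cost}(b) gives $c(S_i)\leq1+2\log_2(\ell_i/e_i)$. Summing over $i$, we get
\begin{equation}\label{eq:first}
c\leq\sum_i(1+2\log_2\ell_i).
\end{equation}
On the other hand, $\gen{S_i}$ has index at most $e_id_i^2$ in $\gen S$. By \eqref{eq:sub} and Lemma~\ref{lem:cost}(a), for each single $i$,
\begin{equation}\label{eq:second}
c\leq1+2\log_2(\ell_i/e_i)+3\log_6(e_id_i^2)\leq1+2\log_2\ell_i+6\log_6d_i.
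\end{equation}

Put $\theta:=1-\frac13\log_26$. Then \eqref{eq:second} reads $6^{(c-1)/6}\leq d_i\ell_i^{1-\theta}$. Moreover, $\theta\ln2=\frac13\ln\frac43$, and the inequality $\mathrm e^x\geq\mathrm ex$ gives
\[
\ell^\theta\geq\tfrac{\mathrm e}{3}\ln\tfrac43\cdot\log_2\ell\geq\tfrac14\log_2\ell\qquad(\ell\geq1).
\]
So $1+2\log_2\ell_i\leq9\ell_i^\theta$. Together with \eqref{eq:first}, this yields
\[
c\cdot6^{(c-1)/6}\leq\sum_i9\ell_i^\theta\cdot d_i\ell_i^{1-\theta}=9n.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{th:count}]
The inequality $c\cdot6^{(c-1)/6}\leq9n$ implies $c\leq3m(n)+13$. For $n\leq5$ it even forces $c\leq7$. For $n\geq6$ and $m:=m(n)$, we have $n<(m+2)6^{(m+3)/2}$. If $c\geq3m+14$, then
\[
c\cdot6^{(c-1)/6}\geq3\cdot6^{2/3}\,(m+2)\,6^{(m+3)/2}>9n,
\]
a contradiction.

Now let two backgrounds have the same holonomy on connected worldsheets with at most $b:=3\sum_jm(n_j)+13r+4$ boundary circles. By Lemma~\ref{lem:closed}, we may assume that their gerbes coincide. The set $S$ of Lemma~\ref{lem:u} is the union of the $r$ sets belonging to the groups $G_j$. Proposition~\ref{prop:main} and subadditivity give $c(S)+4\leq b$. By Lemma~\ref{lem:ext}, the function $u$ extends to a character of $\Lambda$. By Lemma~\ref{lem:wig}, the backgrounds are equivalent.
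\end{proof}

\subsection{The Lower Bound}\label{sec:lower}

It suffices to treat trivial $\Gamma$, because backgrounds and fields for the $\Gamma$-manifold $\Gamma\times M$ are the same as ordinary ones for $M$. Put $m_j:=m(n_j)$ and $m:=\sum_jm_j$, and assume that $m\geq1$. Let $G_j$ be free on $m_j$ generators, and number all generators together as $x_1,\dots,x_m$. Define homomorphisms $v:G_j\to\Z_6^m$ by sending $x_i$ to the basis vector $\mathbf e_i$. Let $h$ be the composition of $v$ with the projection to
\[
\Lambda:=\Z_6^m/\gen{(3,\dots,3)}.
\]
With $\zeta:=\mathrm e^{2\pi\im/6}$, we have the characters $\lambda_i(g):=\zeta^{v(g)_i}$.

For a generator $x_i$ of $G_j$, define a representation $\tau_i$ of $G_j$ on $(\C^6)^{\otimes(m_j-1)/2}$ as follows. The generator $x_i$ acts trivially. The other $m_j-1$ generators act by the clock and shift matrices of order $6$, one pair for each tensor factor. A word in the clock and shift matrices has trace zero unless both total exponents vanish modulo $6$. Hence $\tr\tau_i(g)=0$ unless $v(g)\in\Z_6\mathbf e_i$.

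The polynomial $f(z):=(1+z)(1+z+z^2)$ has positive integer coefficients with sum $6$. Among the sixth roots of unity, it vanishes exactly at $\zeta^2,\zeta^3,\zeta^4$. Therefore
\[
\chi:=\sum_{x_i\in G_j}f(\lambda_i)\,\tr\tau_i\qquad\text{and}\qquad\chi':=\lambda_1\chi
\]
are characters of unitary representations of $G_j$ of dimension $m_j6^{(m_j+1)/2}\leq n_j$. If $m_j=0$, we take $\chi=\chi'=1$. By construction,
\begin{equation}\label{eq:lowsupp}
\chi(g)\neq0\ \Longrightarrow\ v(g)\in\{0,\pm\mathbf e_1,\dots,\pm\mathbf e_m\},\qquad\text{and}\qquad\chi(x_i)\neq0\ \text{ for all }i.
\end{equation}

Let $M$ be a closed oriented 4-manifold with fundamental group $\Lambda$. Embed $r$ disjoint wedges of circles, the $j$-th representing the classes $h(x_i)$ for the generators of $G_j$. Let $Q$ be the boundary of a regular neighbourhood of their union. Its components are connected sums of $m_j$ copies of $S^1\times S^2$, with fundamental groups $G_j$, and the inclusion induces $h$. The characters $\chi$ and $\chi'$ define flat bundles over $Q$, which are modules for the gerbe $\mathcal I_0$. Along a field with boundary loops $g_1,\dots,g_t$, the two holonomies are
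\[
\prod_k\chi(g_k)\qquad\text{and}\qquad\zeta^{\sum_kv(g_k)_1}\prod_k\chi(g_k).
\]
Since the loops bound, $\sum_kv(g_k)$ is either $0$ or $(3,\dots,3)$. If the product is non-zero and $t<3m$, then \eqref{eq:lowsupp} excludes the second possibility. So the holonomies agree on all worldsheets with fewer than $3m$ boundary circles.

By Lemma~\ref{lem:real}, there is also a field whose boundary consists of three copies of each $x_i$. Its two holonomies are non-zero and differ by the factor $\zeta^3=-1$. The backgrounds are thus inequivalent, and $b(n_1,\dots,n_r)\geq3m$. This completes the proof of Theorem~\ref{th:count}.

\section{Conclusions}

We have shown that descent of twisted-equivariant gerbes and their modules needs no assumption on the action, once a splitting along the stabilizers is included in the data. The existence and the number of splittings of a gerbe are governed by the groups $H^2(N_x,U(1))$ and by the sheaf of characters of the stabilizers.

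We have also shown that the Wess-Zumino amplitudes of an orientifold sigma model determine its background, including the antilinear structure on the Chan-Paton bundles. The amplitudes with at most $3m(n)+17$ boundary circles already do so for a connected brane of rank at most $n$, whereas those with fewer than $3m(n)$ in general do not.

Two questions are left open. We have not determined the exact value of $b(n)$ within this interval of length $17$. Nor have we characterized intrinsically the functions on fields that occur as holonomies of backgrounds with branes of higher rank.

\end{document}
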